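\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mbi}{\mathbf{i}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\msY}{\mathsf{Y}}
\newcommand{\ot}{\otimes}
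\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[Faithful vertex representations]{Faithful vertex representations for Yangians of Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the kernel of the vertex representation of the Yangian of any simply laced Kac-Moody algebra, and of its double. On the Yangian, it is generated by the centre of the Kac-Moody algebra. We then show that, in indefinite type, every non-trivial representation of the Yangian with a central character is faithful modulo the centre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Frenkel and Kac \cite{FK} realized the basic representation of a simply laced affine Lie algebra by vertex operators. A Yangian counterpart was found in type $A$ by Iohara \cite{Io}, among others, and for every simply laced Kac-Moody algebra $\mfg$ by Guay, Regelskis and Wendlandt \cite[Thm.~5.5]{GRW}. They obtained a representation $\rho$ of the level one Yangian double and, by restriction, a representation $\varrho$ of the Yangian $Y(\mfg)$. Kong and Li \cite{KL} have since treated level one representations by means of lattice quantum vertex algebras.

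Theorem 6.9 of \cite{GRW} shows that vertex representations separate the elements of $Y(\mfg)$, under three provisos: $\mfg$ is affine, its Dynkin diagram is enlarged by one node, and all tensor powers of the representation are used at once. It is proved together with the Poincar\'e-Birkhoff-Witt Theorem, for which see also \cite{YZ}. The faithful representations of \cite{BT} in affine type $A$ are likewise sums of arbitrarily long tensor products.

Our first goal is to remove all three provisos. We prove that, \emph{for every simply laced Kac-Moody algebra $\mfg$, the kernel of $\varrho$ is generated by the centre of $\mfg$} (Theorem \ref{T:vertex}). Thus $\varrho$ itself is faithful exactly when the Cartan matrix is invertible, and the embedding of \cite[Thm.~6.9]{GRW} is already injective on its first tensor power. The kernel of $\rho$ is the closure of the ideal generated by the same elements (Theorem \ref{T:double}).

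Our second goal is to decide how special this property is. Let $\mfg$ be any symmetrizable Kac-Moody algebra satisfying the standing hypothesis \eqref{A-cond} of \cite{GRW}. We determine the centre of $Y(\mfg)$ and prove the following for its central quotients $Y_\chi$ (Proposition \ref{P:bounded} and Theorem \ref{T:simple}).
\begin{itemize}
\item In every type, a representation of $Y_\chi$ fails to be faithful if and only if the Cartan currents take only rational values of bounded degree on it.
\item In indefinite type, every non-trivial representation of $Y_\chi$ is faithful. If the Cartan matrix is also invertible, as for $E_{10}$, then $Y(\mfg)$ has exactly three two-sided ideals.
\item In affine type, $\chi$ ranges over a plane, and $Y_\chi$ is simple outside of a discrete subset of the line of level zero.
\end{itemize}
At non-zero level, central quotients of the Yangian double are topologically simple in all types. Two questions are left open. We do not determine which points of the discrete set above give non-simple quotients. Nor do we decide whether the filtration on the uncompleted double is separated, and so closures appear in our statements about it.

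The closest results on ideals known to us concern enveloping algebras. Biswal and Sierra \cite{BS} proved simplicity at non-zero level for affine Lie algebras, and Petukhov and Sierra \cite{PS} described the ideals for loop algebras. Our arguments never pass to the classical limit, and they neither use nor reprove the Poincar\'e-Birkhoff-Witt Theorem. They do borrow several ideas. The action of the Cartan subalgebra through symmetric polynomials comes from \cite{GTL}, and the higher central elements appear in affine type in \cite{AGW}. The triangular decomposition follows the pattern of \cite{He}. Corollary \ref{C:tf} amounts to an embedding into a shuffle algebra, which is known for simply laced affine Yangians \cite{YZ} and for quantum loop algebras \cite[\S3.12]{Ne}. Our proof of it is different, and rests on the right-negativity argument of Frenkel and Mukhin \cite{FM}.

Section \ref{S:Y} collects the structure theory of $Y(\mfg)$ that we need. In Section \ref{S:ideals} we prove that non-zero ideals meet the Cartan subalgebra, and this is applied to $\varrho$ in Section \ref{S:vertex}. Section \ref{S:nonfaithful} studies the representations which are not faithful, and Section \ref{S:double} treats the double.

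\section{The Yangian of \texorpdfstring{$\mfg$}{g}}\label{S:Y}

Let $\mfg$ be the Kac-Moody algebra of an indecomposable symmetrizable Cartan matrix $\mbA=(a_{ij})_{i,j\in I}$ such that
\begin{equation}\label{A-cond}
\min\{|a_{ij}|,|a_{ji}|\}\le 1\quad\text{for } i\ne j.
\end{equation}
We normalize the invariant form so that $(\alpha_i,\alpha_j)\in\Z$ and $(\alpha_i,\alpha_i)>0$, with $(\alpha_i,\alpha_i)=2$ in the simply laced case. Put $d_{ij}=\frac12(\alpha_i,\alpha_j)$ and $d_i=d_{ii}$. Since $2|d_{ij}|=|a_{ij}|d_i=|a_{ji}|d_j$, the condition \eqref{A-cond} gives
\begin{equation}\label{ineq}
2|d_{ij}|<d_i+d_j\quad\text{for } i\ne j.
\end{equation}
By \cite[Thm.~4.3]{Ka}, in affine (resp.\ indefinite) type we may fix positive integers $\nu_j$ such that $\sum_j d_{ij}\nu_j=0$ (resp.\ $<0$) for all $i$. Ideals are two-sided. Rational functions of $u$ are expanded at $u=\infty$, and $\Res_u$ denotes the coefficient of $u^{-1}$.

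\subsection{Definition of the Yangian}

For a word $\mbi=(i_1,\dots,i_n)$ in $I$, let $F\mapsto x^\pm_\mbi(F)$ be the linear map on $\C[z_1,\dots,z_n]$ which sends $z_1^{r_1}\cdots z_n^{r_n}$ to $x^\pm_{i_1r_1}\cdots x^\pm_{i_nr_n}$. We say that $z_a$ has colour $i_a$. Set
\[
h_i(u)=1+\sum_{r\ge0}h_{ir}u^{-r-1},\qquad g_{ij}(u)=\frac{u+d_{ij}}{u-d_{ij}}.
\]
The following is \cite[Def.~2.1]{GRW} at $\hbar=1$.

\begin{definition}
The Yangian $Y=Y(\mfg)$ is the $\C$-algebra generated by $x^\pm_{ir},h_{ir}$, for $i\in I$ and $r\ge0$, subject to $[h_{ir},h_{js}]=0$ and
\begin{gather}
h_i(u)x_j^\pm(f)h_i(u)^{-1}=x_j^\pm\big(g_{ij}(u-z)^{\pm1}f\big),\label{Y:hx}\\
[x_i^+(f),x_j^-(f')]=\delta_{ij}\Res_u f(u)f'(u)h_i(u),\label{Y:xxh}\\
x^\pm_{(i,j)}\big((z_1-z_2\mp d_{ij})F(z_1,z_2)\big)=x^\pm_{(j,i)}\big((z_2-z_1\pm d_{ij})F(z_2,z_1)\big),\label{Y:xx}\\
\sum_{k=0}^m(-1)^k\binom mk x^\pm_{(i^{m-k},j,i^k)}(G)=0\qquad(i\ne j,\ m=1-a_{ij}).\label{Y:serre}
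\end{gather}
Here $f,f',F,G$ are arbitrary polynomials, with $G$ symmetric in the variables of colour $i$.
\end{definition}

There is an anti-automorphism of $Y$ which exchanges $x_{ir}^+$ with $x_{ir}^-$ and fixes $h_{ir}$. There is also an automorphism $\omega$ given by $x^\pm_{ir}\mapsto(-1)^rx^\mp_{ir}$ and $h_i(u)\mapsto h_i(-u)$.

\subsection{The Cartan subalgebra}

Let $Y^0$ be the polynomial algebra on the $h_{ir}$. Write $\log h_i(u)=\sum_r t_{ir}u^{-r-1}$ and let $T$ be the span of the $t_{ir}$, so that $Y^0=S(T)$. We regard $Y^0$ as the algebra of functions on the group
\[
\bH=\big(1+u^{-1}\C[\![u^{-1}]\!]\big)^I,
\]
on which $T$ consists of additive characters. For $a\in\C$, set $A_{j,a}=(g_{ij}(u-a))_{i\in I}\in\bH$, and define $B=(B_j):T\to\C[z]^I$ by $B_jt(z)=t(A_{j,z})$. Then $B_jt_{ir}(z)=\int_{-d_{ij}}^{d_{ij}}(z+s)^r\,ds$, and \eqref{Y:hx} is equivalent to
\begin{equation}\label{Y:tx}
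[t,x_j^\pm(f)]=\pm x_j^\pm(f\,B_jt)\quad\text{for } t\in T.
\end{equation}

\begin{lemma}\label{L:B}
The map $B$ is surjective and its kernel $\mfz$ is finite-dimensional. We have $\mfz=0$ if and only if $\mbA$ is invertible. In affine type, $\mfz$ has basis $c_0,c_1$, where $c_r=\sum_i\nu_it_{ir}$.
\end{lemma}

\begin{proof}
Identifying $t_{ir}$ with $z^r$ in the $i$-th copy of $\C[z]$, we have $B=\mathsf B(d/dz)$, where $\mathsf B(y)=(2\sinh(d_{ij}y)/y)_{i,j}$. By \eqref{ineq}, the diagonal term dominates in $\det\mathsf B(y)$ as $y\to+\infty$, so $\det\mathsf B\neq0$. The Smith normal form over $\C[\![y]\!]$ shows that $B$ is onto and that $\dim\mfz=\ord_{y=0}\det\mathsf B$. As $\mathsf B(0)=(2d_{ij})$, this proves the first two assertions.

In affine type $c_0,c_1\in\mfz$, and the $y^2$ coefficient of $\det\mathsf B$ is a non-zero multiple of
\[
\sum_{i,j}\nu_i\nu_jd_{ij}^3=\sum_{i\ne j}\nu_i\nu_jd_{ij}\Big(d_{ij}^2-\frac{d_i^2+d_j^2}2\Big).
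\]
This is positive by \eqref{ineq}, so $\dim\mfz=2$.
\end{proof}

By \eqref{Y:tx}, the algebra $Z=S(\mfz)$ is central in $Y$. For $\chi\in\mfz^*$, let $\mfm_\chi\subset Z$ be the corresponding maximal ideal and put $Y_\chi=Y/\mfm_\chi Y$. The centre of $\mfg$ is identified with $\mfc=\mfz\cap\bigoplus_i\C t_{i0}$.

\subsection{The triangular decomposition}

Let $\wt Y$ be defined as $Y$, but without \eqref{Y:xx} and \eqref{Y:serre}. Use its relations to move the $x^-$ to the left of $T$ and the $x^+$ to the right. The only overlap involving \eqref{Y:xxh} arises from $x_i^+(f)\,t\,x_j^-(f')$, and it is resolvable because \eqref{Y:xxh} depends only on $ff'$. By the diamond lemma, $\wt Y=\wt Y^-\ot Y^0\ot\wt Y^+$, where $\wt Y^\pm$ is free on the $x^\pm_{ir}$.

For $\beta=\sum\beta_i\alpha_i\in Q_+$, let $\wt Y^\pm_\beta$ be the component of weight $\pm\beta$. Let $\Lambda_\beta$ be the ring of polynomials in $\beta_i$ variables of each colour $i$ which are symmetric in each colour. It acts on $\wt Y^\pm_\beta$ by multiplying the argument of $x^\pm_\mbi$, and $\wt Y_\beta^\pm$ is a finitely generated $\Lambda_\beta$-module. The operator $\ad t$ acts as $\pm\sum_aB_{i_a}t(z_a)$. By Lemma \ref{L:B}, these elements generate $\Lambda_\beta$.

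For $b\in\wt Y_\beta^+$, the relations \eqref{Y:hx} and \eqref{Y:xxh} give
\begin{equation}\label{r-comm}
[b,x_i^-(f)]=\Res_vf(v)h_i(v)r_i(b),
\end{equation}
where $r_i:\wt Y^+_\beta\to\wt Y^+_{\beta-\alpha_i}(\!(v^{-1})\!)$ is defined by
\[
r_i\big(x_\mbi^+(F)\big)=\sum_{a:\,i_a=i}x^+_{\mbi\setminus a}\Big(F|_{z_a=v}\prod_{c<a}g_{ii_c}(v-z_c)^{-1}\Big).
\]
The map $r_i$ is $\Lambda_\beta$-linear for the inclusion $\Lambda_\beta\subset\Lambda_{\beta-\alpha_i}[v]$ which renames one variable of colour $i$ as $v$. It satisfies $r_i(bb')=r_i(b)b'+h_i(v)^{-1}bh_i(v)\,r_i(b')$.

Let $Y^\pm$ be the quotient of $\wt Y^\pm$ by \eqref{Y:xx} and \eqref{Y:serre}. The action of $\Lambda_\beta$ descends to $Y^\pm_\beta$.

\begin{proposition}\label{P:tri}
The maps $r_i$ descend to $Y^+$, and multiplication gives a linear isomorphism $Y^-\ot Y^0\ot Y^+\to Y$.
\end{proposition}

\begin{proof}
Direct substitution shows that each $r_k$ kills the relations \eqref{Y:xx}, so we may work modulo these. Put $e=\ad x_{i0}^+$ and $S=e^mx^+_{j0}$, with $m=1-a_{ij}$. The left-hand side of \eqref{Y:serre} is $G\cdot S$, so it suffices to prove that $r_k(S)=0$.

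Let $e_1=\ad x_{i1}^+$, and let $e'$ be the anticommutator with $x_{i0}^+$. By \eqref{Y:xx},
\[
[e_1,e]=d_i\,ee',\qquad e_1x_{j0}^+=ex_{j1}^++d_{ij}\,e'x_{j0}^+ .
\]
Denote the variables of colour $i$ by $z_a$ and that of colour $j$ by $w$. Then
\[
\Big(\sum_az_a\Big)S=\sum_{n=0}^{m-1}e^{m-1-n}e_1e^nx^+_{j0}=m\,wS+\Big(md_{ij}+\binom m2d_i\Big)e^{m-1}e'x_{j0}^+ .
\]
The last coefficient vanishes, so $(\sum_az_a-mw)S=0$. After any one variable is renamed $v$, the polynomial $\sum_a z_a-mw$ is invertible as a Laurent series in $v^{-1}$. Hence $r_k(S)=0$.

Let $\mathcal J^\pm$ be the kernel of $\wt Y^\pm\to Y^\pm$. By \eqref{r-comm}, $\wt Y^-Y^0\mathcal J^+$ is an ideal of $\wt Y$, and by symmetry so is $\mathcal J^-Y^0\wt Y^+$. Their sum is therefore the kernel of $\wt Y\to Y$.
\end{proof}

\subsection{Torsion freeness}

Fix $i\in I$. Let $\msY$ be the Yangian of $\mfsl_2$ attached to the node $i$, with its natural map to $Y$. We omit the index $i$ from its generators and from $d=d_i$. We use the following standard facts; see \cite[Ch.~3]{Mo}, \cite{Kn} and \cite{BFM}.
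\begin{enumerate}
\item[(a)] $\msY$ is a Hopf algebra in which $x_0^\pm$ and $h_0$ are primitive,
\[
\Delta(t_1)=t_1\ot1+1\ot t_1-2d\,x_0^-\ot x_0^+,
\]
and $\Delta(h(u))-h(u)\ot h(u)$ has coefficients in $\sum_r\msY x_r^-\ot\msY$.
\item[(b)] An irreducible $\msY$-module with rational lowest weight has finite-dimensional $h_0$-weight spaces. If it is finite-dimensional, its lowest weight is $P(u-d)/P(u)$ for a polynomial $P$.
\end{enumerate}

\begin{proposition}\label{P:prim}
If $\beta\ne0$, then $K=\{b\in Y_\beta^+:r_j(b)=0\text{ for all }j\}$ is zero.
\end{proposition}

\begin{proof}
Suppose that $K\ne0$. As $K$ is a finitely generated $\Lambda_\beta$-module, it has a submodule $K'$ of codimension one. The ring $\Lambda_\beta$ acts on $K/K'$ by evaluation at a configuration of points $p_a\in\C$ with colours $i_a$. Choose $a$ for which $\operatorname{Re}p_a+d_{i_a}/2$ is maximal, and set $i=i_a$. Consider
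\[
G(u)=\prod_c\frac{u-p_c+d_{ii_c}}{u-p_c-d_{ii_c}} .
\]
By \eqref{ineq}, every zero $p_c-d_{ii_c}$ of the numerator has real part smaller than that of $p_a+d_i$. So $p_a+d_i$ is a pole of $G$ lying to the right of all its zeros. In particular, $G$ is not of the form $P(u-d)/P(u)$.

Now let $\msY$ act on $Y$ by the adjoint action $\triangleright$, so that $yb=\sum(y_{(1)}\triangleright b)y_{(2)}$. By \eqref{r-comm}, $x_0^-\triangleright K=0$. It follows from (a) that $t_1\triangleright b=[t_1,b]\in K$ for $b\in K$. Since $[t_1,x_r^-]=-2d\,x_{r+1}^-$, all $x_r^-$ kill $K$. Using (a) again, we get $h(u)\triangleright b=h_i(u)bh_i(u)^{-1}$ for $b\in K$. Therefore $(\msY\triangleright K)/(\msY\triangleright K')$ is a lowest weight module with lowest weight space $K/K'$ and lowest weight $G$.

The derivation $\ad x_{i0}^+$ is locally nilpotent on $Y$, as one checks on the generators $x^\pm_{j0},t_{j0},t_{j1}$ using \eqref{Y:serre} and $[x^+_{i1},x^+_{i0}]=d(x^+_{i0})^2$. The irreducible quotient of our module is thus $\mfsl_2$-integrable, and so has finitely many $h_0$-weights. This contradicts (b).
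\end{proof}

\begin{corollary}\label{C:tf}
The $\Lambda_\beta$-module $Y^\pm_\beta$ is torsion free of rank at most one.
\end{corollary}

\begin{proof}
By symmetry it is enough to treat $Y^+$. For $\beta\neq0$, the module $Y_\beta^+$ embeds into $\bigoplus_iY^+_{\beta-\alpha_i}(\!(v^{-1})\!)$, so it is torsion free by induction. Now extend scalars to the fraction field $\mathbb K$ of $\Lambda_\beta$, which allows rational arguments in $x_\mbi^+$. By \eqref{Y:xx}, the element
\[
x_\mbi^+\Big(F\prod_{a<c}\frac{z_a-z_c-d_{i_ai_c}}{z_a-z_c}\Big)
\]
is unchanged when the letters of $\mbi$ and the variables of $F$ are permuted simultaneously. We may thus fix $\mbi$ and, by averaging, take $F\in\mathbb K$.
\end{proof}

\section{Ideals and the Cartan subalgebra}\label{S:ideals}

Fix a prime ideal $\mfp$ of $Z$ and set $H=Y^0/\mfp Y^0$. Then
\[
Y/\mfp Y=\bigoplus_{\gamma,\beta\in Q_+}P_{\gamma,\beta},\qquad P_{\gamma,\beta}=Y_\gamma^-\ot H\ot Y_\beta^+ .
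\]
By Corollary \ref{C:tf}, $P_{\gamma,\beta}$ is isomorphic to an ideal of the domain $R_{\gamma,\beta}=\Lambda_\gamma\ot H\ot\Lambda_\beta$. Denote the variables of $\Lambda_\gamma$ by $w_{ic}$ and those of $\Lambda_\beta$ by $z_{ia}$. By Lemma \ref{L:B}, for each $i\in I$ and $f\in\C[z]$ there is an operator $\partial_i(f)\in\ad T$ which acts on every $P_{\gamma,\beta}$ as
\[
\sum_af(z_{ia})-\sum_cf(w_{ic}).
\]
In particular, every ideal is graded by the root lattice.

\begin{lemma}\label{L:hankel}
Let $0\ne q\in\C[z]$.
\begin{enumerate}
\item The subalgebra $\Sigma^q$ of $\Lambda_\gamma\ot\Lambda_\beta$ generated by the $\partial_i(qf)$ has the same fraction field as $\Lambda_\gamma\ot\Lambda_\beta$.
\item The operator $\mathsf D^q_{\gamma,\beta}=\prod_i\det\big(\partial_i(qz^{r+s})\big)_{0\le r,s<\gamma_i+\beta_i}$ acts on $P_{\gamma,\beta}$ as a non-zero polynomial divisible by $\prod q(w_{ic})\prod q(z_{ia})$. It kills $P_{\gamma',\beta'}$ if $\gamma_i'+\beta_i'<\gamma_i+\beta_i$ for some $i$.
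\end{enumerate}
\end{lemma}

\begin{proof}
The rational function $\sum_aq(z_{ia})/(u-z_{ia})-\sum_cq(w_{ic})/(u-w_{ic})$ has its Laurent coefficients in $\Sigma^q$. An automorphism of $\overline{\C(w,z)}$ which fixes $\Sigma^q$ therefore permutes its poles $y$ with residue $q(y)$, as well as those with residue $-q(y)$. It thus fixes $\Lambda_\gamma\ot\Lambda_\beta$, and (1) follows. For (2), note that the $i$-th matrix factors as $V^{\mathrm t}\operatorname{diag}(q(z_{ia}),-q(w_{ic}))V$, where $V$ is a Vandermonde matrix with one row for each variable of colour $i$.
\end{proof}

Consequently, suppose that $X\ne0$ is homogeneous for the root lattice, and choose a non-zero component $(\gamma,\beta)$ of $X$ with $\gamma$ of maximal height. Then
\begin{equation}\label{isolate}
0\ne\mathsf D^q_{\gamma,\beta}X\in P_{\gamma,\beta}.
\end{equation}

\begin{theorem}\label{T:meet}
Every non-zero ideal of $Y/\mfp Y$ has non-zero intersection with $H$.
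\end{theorem}

\begin{proof}
Let $J$ be such an ideal. By \eqref{isolate}, it meets some $P=P_{\gamma,\beta}$ non-trivially. Choose $\gamma+\beta$ of minimal height, and suppose that it is not zero. Using the anti-automorphism, we may assume that $\beta\ne0$. By Proposition \ref{P:prim}, we can pick $X_0=a\ot1\ot b\in P$ and $i\in I$ with $a\ne0$ and $r_i(b)\ne0$. We will produce a non-zero element of $J\cap P_{\gamma,\beta-\alpha_i}$, which is a contradiction.

Write $R=R_{\gamma,\beta}$, and let $J'$ consist of the $X\in P$ such that $\sigma X\in J$ for some non-zero $\sigma\in\Sigma^1$. By Lemma \ref{L:hankel}, $J'$ is stable under $\Lambda_\gamma\ot\Lambda_\beta$. It is also stable under left multiplication by $t\in T$, which acts as $t-\sum B_jt(w_{jc})$. Hence $J'$ is a non-zero $R$-submodule of $P$, and $\theta X_0\in J'$ for some non-zero $\theta\in R$.

For $\xi=\sum\xi_nv^n\in P[v]$, set $\mathsf L(\xi)=\sum x^-_{in}\xi_n$ and $\mathsf R(\xi)=\sum\xi_nx^-_{in}$. Let $\tau$ be the $\C[v]$-algebra automorphism of $H[v]$ given by $t\mapsto t-B_it(v)$. It acts on $R[v]$ and $P[v]$ through the middle factor. Put $\pi^\pm=\prod_{j,c}(v-w_{jc}\pm d_{ij})$. Moving $x_i^-$ past $Y^+$, $H$ and $Y^-$ by means of \eqref{r-comm}, \eqref{Y:tx} and \eqref{Y:xx}, we obtain
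\begin{equation}\label{LR}
\mathsf R(\pi^-\xi)-\mathsf L(\pi^+\tau(\xi))=\Res_vh_i(v)\,r_i(\pi^-\xi).
\end{equation}
Here $r_i$ acts $\C[v]$-linearly on the third factor, and $h_i(v)$ multiplies the second.

Take $\xi=v^n\sigma\,\theta\,\tau^{-1}(\theta)X_0$, so that $\tau(\xi)=v^n\sigma\,\tau(\theta)\,\theta X_0$. For a suitable non-zero $\sigma\in\Sigma^1$, independent of $n$, all coefficients of $\pi^-\xi$ and of $\pi^+\tau(\xi)$ lie in $J$. Then \eqref{LR} shows that
\[
\Res_vv^nh_i(v)\Xi\in J\quad\text{for all } n\ge0,\qquad \Xi=\overline{\sigma\pi^-\theta\,\tau^{-1}(\theta)}\cdot(a\ot1\ot r_i(b)),
\]
where the bar sets one of the variables $z_{ia}$ equal to $v$. This substitution is injective on $R$, commutes with $\tau$ and fixes $\pi^-$. Hence $\Xi\ne0$ by Corollary \ref{C:tf}. Let $\Xi_kv^k$ be its leading term.

Let $H_m\subset H$ be generated by the $h_{jr}$ with $r<m$. For large $m$, all coefficients of $\Xi$ lie in $Y^-\ot H_m\ot Y^+$. Moreover $h_{im}$ is then transcendental over $H_m$, because $\mfz$ is finite-dimensional. For $n=m-k$, our residue equals $h_{im}\Xi_k$ modulo $Y^-\ot H_m\ot Y^+$, so it is not zero.
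\end{proof}

\begin{corollary}\label{C:crit}
If an ideal $J$ of $Y$ satisfies $J\cap Y^0=\mfp Y^0$, then $J=\mfp Y$. Moreover, $Z$ is the centre of $Y$.
\end{corollary}

\begin{proof}
The first assertion restates the theorem. A central element is killed by $\mathsf D^1_{\gamma,\beta}$ whenever $(\gamma,\beta)\ne(0,0)$, so it lies in $Y^0$ by \eqref{isolate}. By \eqref{Y:tx} and Proposition \ref{P:tri}, it is invariant under translation by every $A_{j,a}$. The common kernel of the $A_{j,a}$ in $T$ is $\mfz$, so it lies in $S(\mfz)$.
\end{proof}

\section{Level one vertex representations}\label{S:vertex}

In this section $\mfg$ is simply laced. The representation $\varrho$ of \cite[\S5.2]{GRW} acts on a completion of
\[
\mcV=\C[\mcH_{i,-r}]_{i\in I,r>0}\ot\C_\varepsilon[Q],
\]
where $\C_\varepsilon[Q]$ is a twisted group algebra of the root lattice. For $r>0$ put $\mcH_{ir}=r\,\partial/\partial\mcH_{i,-r}$, and let $\partial_{\alpha_i}$ act on $f\ot e^\beta$ by the scalar $(\alpha_i,\beta)$. The only formula that we need from \cite[Thm.~5.5 and Prop.~3.8]{GRW} is
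\begin{equation}\label{vertex-h}
\varrho(\log h_i(u))=\partial_{\alpha_i}\log\frac{u+\frac12}{u-\frac12}+\sum_{r>0}\frac{\mcH_{ir}}r\Big((u-\tfrac12)^{-r}-(u+\tfrac12)^{-r}\Big).
\end{equation}

\begin{theorem}\label{T:vertex}
Let $\mfg$ be any simply laced Kac-Moody algebra.
\begin{enumerate}
\item The kernel of $\varrho$ is $\mfc Y$. In particular, $\varrho$ is faithful if and only if $\mbA$ is invertible.
\item Suppose that the Dynkin diagram of $\mfg$ is a full subdiagram of that of a simply laced $\mathring\mfg$ with invertible Cartan matrix. Then $Y(\mfg)$ acts faithfully in the vertex representation of $Y(\mathring\mfg)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{vertex-h}, we have $\varrho(t_{i0})=\partial_{\alpha_i}$. For $r>0$, $\varrho(t_{ir})$ is $\mcH_{ir}$ plus a linear combination of $\partial_{\alpha_i}$ and the $\mcH_{is}$ with $0<s<r$. The $\mcH_{ir}$ are algebraically independent on each summand $\C[\mcH_{i,-r}]\ot e^\beta$. Hence $\ker\varrho\cap Y^0$ is generated by the polynomials in the $t_{i0}$ which vanish at all the points $((\alpha_i,\beta))_{i\in I}$, for $\beta\in Q$. These points form a Zariski dense subset of the annihilator of $\mfc$, so $\ker\varrho\cap Y^0=\mfc Y^0$. Now apply Corollary \ref{C:crit} with $\mfp=\mfc Z$.

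In (2), $\beta$ runs over the root lattice of $\mathring\mfg$. The corresponding points are dense in $\C^I$, and the same argument applies with $\mfp=0$.
\end{proof}

For affine $\mfg$ and the enlargement of \cite[\S6.1]{GRW}, part (2) says that the component $m=1$ of the map $\Psi_u$ in \cite[Thm.~6.9]{GRW} is injective.

\section{Representations which are not faithful}\label{S:nonfaithful}

We return to a general $\mfg$ satisfying \eqref{A-cond}. Let $J$ be an ideal of $Y$, put $J^0=J\cap Y^0$, and let $\mcZ\subset\bH$ be the zero set of $J^0$. We use freely the Nullstellensatz, which holds for countably generated commutative $\C$-algebras.

\subsection{A residue identity}

Fix $i\in I$, and write $d=d_i$ and $A_a=A_{i,a}$. For $\theta\in Y^0$, let $\theta^\pm(v_1,\dots,v_k)\in Y^0[v_1,\dots,v_k]$ be the function
\[
\psi\mapsto\theta\big(\psi A_{v_1}^{\pm1}\cdots A_{v_k}^{\pm1}\big).
\]
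Let $\mfb^+\subset Y^0[v]$ be the ideal generated by the $\theta^+(v)$ with $\theta\in J^0$, and let $\mfb^-_k\subset Y^0[v_1,\dots,v_k]$ be generated by the $\theta^-(v_1,\dots,v_k)$ with $\theta\in J^0$. Expanding in the region $|v_1|\gg\dots\gg|v_k|\gg1$, set
\[
\ell(F)=\Res_{v_k}\cdots\Res_{v_1}F\prod_{s<t}\frac{v_s-v_t}{v_s-v_t+d}.
\]

\begin{lemma}\label{L:res}
If $f_1,\dots,f_k\in\mfb^+$ and $F\in\mfb_k^-$, then $\ell\big(F\prod_sf_s(v_s)h_i(v_s)\big)\in J^0$.
\end{lemma}

\begin{proof}
Monomials can be absorbed into the $f_s$, so we may assume that $F=\theta^-$ with $\theta\in J^0$. In particular, $F$ is symmetric.

For $f=\sum f_nv^n\in Y^0[v]$, let $\mathsf e(f)$ be the operator $y\mapsto\sum x^+_{in}yf_n$ on $Y/J$. For $G\in Y^0[v_1,\dots,v_k]$, let $\mathsf f(G)\in Y/J$ be $x^-_{(i,\dots,i)}(G)$, with the coefficients from $Y^0$ placed on the right. By \eqref{Y:tx}, $\mathsf f(F)=0$ and $\mathsf e(f)1=0$ for $f\in\mfb^+$. For such $f$, the relations \eqref{Y:hx} and \eqref{Y:xxh} give
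\[
\mathsf e(f)\mathsf f(G)=\sum_s\mathsf f\Big(\Res_{v_s}f(v_s)h_i(v_s)\,G\prod_{t>s}g_{ii}(v_s-v_t)^{-1}\Big).
\]
Apply this $k$ times to $0=\mathsf e(f_k)\cdots\mathsf e(f_1)\mathsf f(F)$, and call $v_s$ the variable removed at step $s$. We find that the iterated residue of $F\prod_sf_s(v_s)h_i(v_s)$ against the kernel
\[
\sum_{\sigma\in S_k}\prod_{\substack{s<t\\ \sigma(s)<\sigma(t)}}\frac{v_s-v_t-d}{v_s-v_t+d}
=\prod_{s<t}\frac{v_s-v_t}{v_s-v_t+d}\;\sum_{\sigma\in S_k}\prod_{\sigma(s)<\sigma(t)}\frac{v_s-v_t-d}{v_s-v_t}
\]
lies in $J$. The last sum is a polynomial of degree zero, equal to $k!$.
\end{proof}

\subsection{A criterion for faithfulness}

For $\phi\in1+u^{-1}\C[\![u^{-1}]\!]$, let $\deg\phi$ be its number of poles if $\phi$ is rational, and $\infty$ otherwise. The set of $\psi\in\bH$ with $\deg\psi_i\le N$ is the zero set of the maximal minors of the Hankel matrix
\[
\mathsf H_N=(h_{i,n+r})_{n\ge0,\ 0\le r\le N}.
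\]

\begin{proposition}\label{P:bounded}
Suppose that $J\supset\mfm_\chi$. Then $J\ne\mfm_\chi Y$ if and only if the degrees $\deg\psi_i$, for $\psi\in\mcZ$ and $i\in I$, have a finite upper bound.
\end{proposition}

\begin{proof}
If $J=\mfm_\chi Y$, then only finitely many coordinates are constrained on $\mcZ$, and the degrees are unbounded. Assume from now on that $J\neq\mfm_\chi Y$. Let $\mfa_i$ be the set of $\theta\in Y^0$ such that $\deg\psi_i$ is bounded on the zero set of the colon ideal $(J^0:\theta)$. It is an ideal containing $J^0$, and we must show that its zero set $V_i\subset\mcZ$ is empty.

\smallskip\noindent\emph{Step 1: if $\theta,\eta\in\mfa_i$, then the coefficients of $\Phi=\eta^-(v_1,\dots,v_k)\prod_s\theta^+(v_s)$ lie in $\mfa_i$.}

Multiplication by $A_a^{\pm1}$ changes $\deg\psi_i$ by at most one. So $\deg\psi_i$ is bounded, say by $N$, on the zero sets of $(\mfb^+:\theta^+)$ and $(\mfb_k^-:\eta^-)$. Enlarge $N$ so that $\Phi'=\Phi\prod_{s<t}(v_s-v_t)$ has degree at most $N$ in each variable. Let $\Delta$ be a maximal minor of $\mathsf H_N$. A power of $\Delta$ lies in both colon ideals. Apply Lemma \ref{L:res} with $f_s=v^{n_s}\theta^+$ and $F=\eta^-\prod_{s<t}(v_s-v_t+d)$, each multiplied by this power. It gives
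\[
\Res_{v_k}\cdots\Res_{v_1}\Phi'\prod_sv_s^{n_s}h_i(v_s)=0\quad\text{in } (Y^0/J^0)[\Delta^{-1}]
\]
for all $n_s\ge0$. In other words, $\mathsf H_N^{\ot k}$ kills the coefficient vector of $\Phi'$. Over this ring $\mathsf H_N$ has a left inverse, so $\Phi'=0$, and hence $\Phi=0$. Each coefficient of $\Phi$ is thus multiplied into $J^0$ by a power of every such $\Delta$, as required.

\smallskip\noindent\emph{Step 2: $V_iA_{i,a}\subset V_i$ for all $a\in\C$.}

Suppose that $\psi\in V_i$ and $\theta(\psi A_a)\ne0$ for some $\theta\in\mfa_i$. Step 1, with all $v_s=a$, gives $\theta(\psi A_a^{-k})=0$ for every $k\ge1$. This expression is a polynomial in $k$, so it also vanishes at $k=-1$, which is absurd.

\smallskip\noindent\emph{Step 3: conclusion.}

Let $\psi\in V_i$ and $d_{ij}\ne0$. The points $\psi A_{i,0}^k$, for $k\geq 0$, lie in $\mcZ$, and the degrees of their $j$-th components tend to infinity. Any $\theta\in\mfa_j$ therefore vanishes at them for large $k$, and so $\theta(\psi)=0$ by polynomiality. Thus $V_i\subset V_j$. As $\mbA$ is indecomposable, all $V_i$ coincide, and this set is stable under every $A_{j,a}$. If it were non-empty, it would be dense in $\{\psi:\psi|_\mfz=\chi\}$, since the common kernel of the $A_{j,a}$ is $\mfz$. This would give $J^0=\mfm_\chi Y^0$, contrary to Corollary \ref{C:crit}.
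\end{proof}

\subsection{Strings of weights}

Let $\psi\in\mcZ$ be rational and let $C$ be a coset of $\frac12\Z$ in $\C$. Define $\psi^C=(\psi^C_j)_{j\in I}$ and vectors $\mu,\lambda\in\C^I$ by
\[
\psi_j^C=\prod_{a\in C}(u-a)^{\ord_a\psi_j}=u^{\mu_j}(1+\lambda_ju^{-1}+\cdots).
\]
Multiplying $\psi$ by $A_{i,a}$, with $a\in C$, changes only its $C$-part. It preserves $\mu$, and it adds $\mba_i=(2d_{ij})_{j\in I}$ to $\lambda$.

\begin{lemma}\label{L:string}
Let $\psi\in\mcZ$ be rational.
\begin{enumerate}
\item If $a$ is a pole of $\psi_i$, then $\psi A_{i,a}$ or $\psi A_{i,a}^{-1}$ lies in $\mcZ$.
\item Suppose that $\psi A_{i,a}\notin\mcZ$ for all $a\in C$, and let $k\ge1$. Assume that $\mu_i<0$, or that $\mu_i=0$ and $\lambda_i\notin\{0,d,\dots,(k-1)d\}$. Then $\psi A_{i,a_1}^{-1}\cdots A_{i,a_k}^{-1}\in\mcZ$ for some $a_1,\dots,a_k\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then Lemma \ref{L:res} with $k=1$, evaluated at $\psi$, gives a polynomial $f$ such that $f(a)\ne0$ and $f\psi_i$ is a polynomial. This is impossible.

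To prove (2), set $\ell_\phi(F)=\ell(F\prod_s\phi(v_s))$ for $\phi\in\C(u)$ and $F\in\C[v_1,\dots,v_k]$. This is an integral over nested circles. Computing it from the innermost circle outwards, we see that $\ell_\phi$ is a finite linear combination of derivatives at points whose coordinates have the form $p-nd$, where $p$ is a pole of $\phi$ and $0\le n<k$.

Take $\phi=\psi_i^C$ if $\mu_i=0$, and $\phi=u^{-\mu_i-1}\psi_i^C$ if $\mu_i<0$. Then $\ell_\phi$ is supported in $C^k$. Computing from the outermost circle inwards, we get $\ell_\phi(1)=\prod_{n=0}^{k-1}(\lambda_i-nd)$ in the first case and $\ell_\phi(1)=1$ in the second. So $\ell_\phi\ne0$.

Let $p_0$ be the denominator of $\psi_i$, and let $E$ be the finite set of points $p-nd$ with $p_0(p)=0$ and $0\leq n<k$. By hypothesis, the ideal $\psi(\mfb^+)\subset\C[v]$ has no zero in $C$. By the Chinese remainder theorem, it contains a polynomial $f$ such that $f\psi_i-\phi$ vanishes to high order on $E\cap C$, and $f\psi_i$ vanishes to high order on $E\setminus C$. The functionals $\ell_{f\psi_i}$ and $\ell_\phi$ are obtained from $\ell_{1/p_0}$, which is supported in $E^k$, by multiplying its argument by $\prod_s(p_0f\psi_i)(v_s)$ and $\prod_s(p_0\phi)(v_s)$, respectively. Their local components therefore agree at each point of $C^k$ and vanish elsewhere. Hence $\ell_{f\psi_i}=\ell_\phi$.

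By Lemma \ref{L:res}, the non-zero functional $\ell_\phi$ kills the ideal $\psi(\mfb_k^-)$. This ideal must then have a zero in the support of $\ell_\phi$, which proves (2).
\end{proof}

Applying the lemma to $\omega(J)$, we see that (2) also holds with $A_{i,a}$ and $A_{i,a}^{-1}$ exchanged and $\lambda_i$ replaced by $-\lambda_i$.

\subsection{Statement and proof of the classification}

\begin{theorem}\label{T:simple}
Let $\chi\in\mfz^*$.
\begin{enumerate}
\item Let $\mbA$ be of indefinite type. If $\chi\neq0$, then $Y_\chi$ is simple. If $\chi=0$, its only non-zero proper ideal is the one generated by all $x^\pm_{ir}$ and $h_{ir}$.
\item Let $\mbA$ be of affine type. Then $Y_\chi$ is simple, except possibly when $\chi(c_0)=0$ and $4\chi(c_1)\in\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be an ideal with $\mfm_\chi Y\subsetneq J\subsetneq Y$. Then $\mcZ$ is non-empty, and by Proposition \ref{P:bounded} it consists of rational points of degree at most some $N$. Write $\langle\nu,\lambda\rangle=\sum_j\nu_j\lambda_j$.

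\smallskip\noindent\emph{Step 1: a finiteness property.}

Choose a countable algebraically closed field $\Bbbk\subset\C$ over which $J^0$ is defined. The ordered lists of zeros and poles of the points of $\mcZ$ form finitely many locally closed subvarieties of affine spaces, defined over $\Bbbk$. Call $\psi\in\mcZ$ \emph{generic} if its zeros and poles generate a field of the largest possible transcendence degree over $\Bbbk$. Such a $\psi$ gives a generic point, over $\Bbbk$, of one of finitely many irreducible components. If the difference of two of its coordinates lies in $\frac12\Z$, then that difference is constant on the component. Therefore only finitely many $\psi^C$ arise from generic $\psi$, up to translation of $u$.

Fix a generic $\psi^0$, and a coset $C$ containing one of its zeros or poles. Let $\mcO$ be the set of points of $\mcZ$ obtained by multiplying $\psi^0$ by finitely many $A_{j,a}^{\pm1}$ with $a\in C$. The transcendence degree depends only on which cosets contain a zero or pole. So every $\psi\in\mcO$ is generic or has $\psi^C=1$. Hence
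\begin{equation}\label{finite}
\{\psi^C:\psi\in\mcO\}\text{ is finite up to translation.}
\end{equation}
All of these $C$-parts have the same vector $\mu=\mu(C)$. The translation $u\mapsto u-s$ replaces $\lambda$ by $\lambda-s\mu$.

\smallskip\noindent\emph{Step 2: if $\mu_i<0$, then $\mu=-c\,\mba_i$ for some $c>0$.}

Starting from $\psi^0$, multiply by elements $A_{i,a}$ with $a\in C$ for as long as it is possible to stay in $\mcZ$. Either this process never stops, or Lemma \ref{L:string}(2) applies for every $k$. In both cases, $\mcO$ contains points whose vectors $\lambda$ take infinitely many values in $\lambda(\psi^0)+\Z\mba_i$. By \eqref{finite}, two of these points with different $\lambda$ have $C$-parts which are translates of each other, by some $s\ne0$. Thus $s\mu$ is a non-zero multiple of $\mba_i$, and the claim follows since $\mu_i<0<2d_i$.

\smallskip\noindent\emph{Step 3: if $\mu=0$, then $X=\{\lambda(\psi):\psi\in\mcO\}$ is a finite subset of $\mathbb Q^I$, stable under the reflections $s_i(\lambda)=\lambda-(\lambda_i/d_i)\mba_i$.}

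Here $\lambda$ is translation invariant and lies in $(\frac12\Z)^I$, so $X$ is finite by \eqref{finite}. Let $\lambda\in X$ with $\lambda_i\geq 0$. After $m\ge0$ multiplications by elements $A_{i,a}$, we reach a point of $\mcO$ which satisfies the first hypothesis of Lemma \ref{L:string}(2). Its vector is $\lambda'=\lambda+m\mba_i$. Since $X$ is finite, the lemma forces $\lambda_i'=nd_i$ for an integer $n\ge0$, and it gives $\lambda'-k\mba_i\in X$ for $0\le k\le n$. Taking $k=n-m$, we obtain $s_i(\lambda)\in X$. The case $\lambda_i<0$ is symmetric.

The sum of the elements of $X$ is fixed by every $s_i$, so it is zero.

\smallskip\noindent\emph{Step 4: indefinite type.}

Here $\langle\nu,\mba_i\rangle<0$ for all $i$. By Step 2, $\langle\nu,\mu(C)\rangle>0$ unless $\mu(C)=0$. Since $\psi^0(\infty)=1$, we have $\sum_C\mu(C)=0$, and so every $\mu(C)$ is zero.

Let $\lambda\in X$ minimize $\langle\nu,\lambda\rangle$. Comparing with $s_i(\lambda)$ gives $\lambda_i\ge0$ for all $i$, so the minimum is non-negative. As $X$ has sum zero, $\langle\nu,\cdot\rangle$ vanishes on $X$. But some $\psi^0_i$ has a pole in $C$, and Lemma \ref{L:string}(1) then gives two elements of $X$ which differ by $\mba_i$. This is a contradiction.

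Therefore no coset contains a zero or pole of $\psi^0$, that is, $\psi^0=1$. The maximal transcendence degree is then zero, so every point of $\mcZ$ is generic and $\mcZ=\{1\}$. In particular $\chi=0$, and $h_{i0}$ is nilpotent in $Y/J$. Hence $\ad h_{i0}$ is nilpotent there. This forces $x^\pm_{ir}\in J$, and then $h_{ir}\in J$, which proves (1).

\smallskip\noindent\emph{Step 5: affine type.}

Here $\langle\nu,\mba_i\rangle=0$. As before, $\langle\nu,\mu(C)\rangle\ge0$ for all $C$, and these numbers add up to zero. So each $\mu(C)$ is either zero or as in Step 2. Set
\[
M_r(C)=\sum_{j\in I}\sum_{a\in C}\nu_j\,a^r\ord_a\psi_j .
\]
For $r\le2$, this is independent of $\psi\in\mcO$, because $c_0,c_1\in\mfz$ and $\mu$ is constant. We have $M_0(C)=\langle\nu,\mu\rangle=0$ and $M_1(C)=-\langle\nu,\lambda\rangle$.

If $\mu=0$, then $M_1(C)=0$, because $X$ has sum zero. Otherwise, Step 2 provides two $C$-parts which are translates by some $s\ne0$. This translation changes $M_2(C)$ by $2sM_1(C)$, so again $M_1(C)=0$. Fix $a_0\in C$. Since $M_0(C)=M_1(C)=0$, we may replace $a^2$ in $M_2(C)$ by $(a-a_0)(a-a_0-\frac12)$, which lies in $\frac12\Z$. Finally,
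\[
\chi(c_0)=-\sum_CM_1(C)=0,\qquad\chi(c_1)=-\frac12\sum_CM_2(C)\in\frac14\Z.\qedhere
\]
\end{proof}

\section{The centrally extended Yangian double}\label{S:double}

Fix $\kappa\in\C^\times$, and let $D$ be the Yangian double of \cite[Def.~3.1]{GRW} at $\hbar=1$ and level $\kappa$. It has generators $x^\pm_{ir},h_{ir}$, for $i\in I$ and $r\in\Z$, and a $\Z$-filtration $\{\mathbf F_n\}$ in which these have degree $r$. The closure of an ideal $J$ is $\bigcap_n(J+\mathbf F_n)$. Let $\wh D=\varprojlim D/\mathbf F_{-n}$, and let $\iota:Y\to D$ be the homomorphism of \cite[Prop.~3.8]{GRW}.

For $f\in\C(z)$, expand $f(z\mp\kappa/2)=\sum_rf_rz^r$ at infinity and set $x_i^\pm(f)=\sum_rf_rx^\pm_{ir}\in\wh D$. For polynomial $f$, this is the image under $\iota$ of the element of $Y$ with the same name. The series $h_i^-(v)=1-\sum_{r<0}h_{ir}v^{-r-1}$, its logarithm and their derivatives can be evaluated in $\wh D$ at any $a\in\C$, and $h_i^-(a)$ is invertible.

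In this notation, the defining relations of $D$ give the following in $\wh D$. The relations \eqref{Y:hx}, \eqref{Y:xx} and \eqref{Y:serre} hold for arguments whose denominators are products of polynomials in one variable. The $h_i^-(v)$ commute with each other, and for $t\in T$ we have
\begin{gather}
h_i^-(v)x_j^\pm(f)h_i^-(v)^{-1}=x_j^\pm\big(g_{ij}(v-z\mp\tfrac\kappa2)^{\pm1}f\big),\label{D:hx}\\
[t,h_j^-(v)]=\phi_j^t(v)h_j^-(v),\qquad\phi^t_j(v)=B_jt(v-\tfrac\kappa2)-B_jt(v+\tfrac\kappa2),\label{D:hh}\\
[x_i^+(f),x_j^-(f')]=\delta_{ij}\Res_u\Big(f(u)f'(u)h_i(u)-f(u-\tfrac\kappa2)f'(u+\tfrac\kappa2)h_i^-(u)\Big).\label{D:xxh}
\end{gather}

\begin{proposition}\label{P:double}
Let $J$ be a closed ideal of $D$ such that $\iota^{-1}(J)=\mfp Y$ for a prime ideal $\mfp$ of $Z$. Then $J$ is the closure of the ideal generated by $\iota(\mfp)$.
\end{proposition}

\begin{proof}
Let $\mathcal N=\C[k_{ja}^{\pm1},s_{jan}]_{j\in I,a\in\C,n\ge1}$, and map it to $\wh D$ by
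\[
k_{ja}\mapsto h_j^-(a),\qquad s_{jan}\mapsto(\log h_j^-)^{(n)}(a).
\]
By \eqref{D:hh}, $\ad t$ lifts to the derivation of $\mathcal N$ given by $k_{ja}\mapsto\phi_j^t(a)k_{ja}$ and $s_{jan}\mapsto(\phi_j^t)^{(n)}(a)$. Since $\kappa\ne0$ and $B$ is onto, $(\phi_j^t)_j$ is an arbitrary element of $\C[v]^I$. By interpolation, on any finite set of variables these derivations include each $k_{ja}\,\partial/\partial k_{ja}$ and each $\partial/\partial s_{jan}$. Hence, for any vector space $U$:
\begin{enumerate}
\item[$(*)$] A non-zero subspace of $U\ot\mathcal N$ which is stable under the action of $T$ on $\mathcal N$ contains an element $y\ot k$, where $y\ne0$ and $k$ is a monomial in the $k_{ja}^{\pm1}$.
\end{enumerate}

Let $\mathcal D^\pm_\beta$ be the localization of $Y^\pm_\beta$ at all elements $\prod_aq(z_a)$ with $0\ne q\in\C[z]$, and let $\mathcal D^\pm=\bigoplus_\beta\mathcal D_\beta^\pm$. Multiplication defines a map
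\[
\mathcal D^-\ot Y^0\ot\mathcal D^+\ot\mathcal N\to\wh D.
\]
The second residue in \eqref{D:xxh} is a finite linear combination of derivatives of $h_i^-$ at points of $\C$. The relations above therefore show that the image of this map is a subalgebra, which contains the image of $D$. Let $\wh J$ be the closure in $\wh D$ of the image of $J$. Its preimage in $D$ is $J$. With $H=Y^0/\mfp Y^0$, it now suffices to prove that the induced map
\[
\mathcal D^-\ot H\ot\mathcal D^+\ot\mathcal N\to\wh D/\wh J
\]
has zero kernel $\mathcal K$.

The space $\mathcal K$ is stable under the diagonal action of $T$. The elements $t$ with $Bt$ constant act as zero on $\mathcal N$, so $\mathcal K$ is graded by the root lattice. Suppose that $X\in\mathcal K$ is non-zero and homogeneous. Its components in $\mathcal N$ lie in a finite-dimensional $T$-stable subspace $W$. Choose $q\neq0$ which is divisible by all the denominators in $X$, and which vanishes to high order at $a\pm\kappa/2$ for every $a$ occurring in $W$. Then every $t$ with $Bt\in q\,\C[z]^I$ acts as zero on $W$. By Lemma \ref{L:hankel}(2), a suitable operator $\mathsf D^q_{\gamma,\beta}$ isolates one component of $X$, as in \eqref{isolate}, and clears its denominators. So $\mathcal K$ meets $P_{\gamma,\beta}\ot W$ non-trivially.

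Let $\mathcal K'$ consist of the elements of $P_{\gamma,\beta}\ot W$ which are multiplied into $\mathcal K$ by a non-zero element of $\Sigma^q$. It is stable under the diagonal action of $T$ and, by Lemma \ref{L:hankel}(1), under $\Lambda_\gamma\ot\Lambda_\beta$. It is therefore stable under the action of $T$ on $W$ alone. By $(*)$, $\mathcal K'$ contains some $y\ot k$ with $0\ne y\in P_{\gamma,\beta}$, and hence so does $\mathcal K$. As $k$ is invertible, a lift of $y$ to $Y$ lies in $\iota^{-1}(J)=\mfp Y$. This contradicts $y\ne0$.
\end{proof}

\begin{theorem}\label{T:double}
Let $\kappa\ne0$.
\begin{enumerate}
\item If a proper closed ideal of $D$ contains $\iota(\mfm_\chi)$, then it is the closure of the ideal generated by $\iota(\mfm_\chi)$.
\item If $\mfg$ is simply laced and $\kappa=1$, then the kernel of the vertex representation $\rho$ is the closure of the ideal generated by $\iota(\mfc)$. In particular, if $\mbA$ is invertible, $\rho$ is faithful on $D/\bigcap_n\mathbf F_n$.
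\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be an ideal as in (1), and let $\mcZ\ne\emptyset$ be the zero set of $\iota^{-1}(J)\cap Y^0$. By \eqref{D:hh}, conjugation by $h_i^-(0)^{\pm1}$ acts on $Y^0$ by translation. It follows that $\mcZ$ is stable under multiplication by $A_{i,\kappa/2}A_{i,-\kappa/2}^{-1}$. The $i$-th component of this element is not constant, so $\deg\psi_i$ is unbounded on $\mcZ$. Proposition \ref{P:bounded} gives $\iota^{-1}(J)=\mfm_\chi Y$, and Proposition \ref{P:double} applies.

For (2), recall from \cite[Cor.~5.10 and 5.11]{GRW} that $\rho$ is a filtered homomorphism into an algebra whose filtration is separated. Its kernel is thus closed. Since $\varrho=\rho\circ\iota$, Theorem \ref{T:vertex} gives $\iota^{-1}(\ker\rho)=\mfc Y$, and we conclude again by Proposition \ref{P:double}.
\end{proof}

\end{document}
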